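\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs,indentfirst,float}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Ft}{\widetilde{\mathscr{F}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\lD}{\underline{\mathcal{D}}}
\newcommand{\uD}{\overline{\mathcal{D}}}
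\newcommand{\lBD}{\underline{\mathcal{BD}}}
\newcommand{\uBD}{\overline{\mathcal{BD}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Strong transitivity without weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Furstenberg families $\F$ for which every $\F$-transitive operator is weakly mixing: they are exactly those that are not hypercyclicity sets. If $\F$ is a hypercyclicity set, then every separable infinite-dimensional Banach space supports an $\F$-transitive compact perturbation of the identity that is not weakly mixing. In particular, return sets of positive lower density do not force weak mixing, which answers a question of B\`es, Menet, Peris and Puig. On Hilbert space the perturbation in this example can lie in all Schatten classes $\Sch_p$ with $p>1$, but it cannot be of trace class.
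\end{abstract}

\section{Introduction}

All vector spaces in this paper are over $\K=\mathbb R$ or $\mathbb C$, and topological vector spaces are Hausdorff. An \emph{operator} is a continuous linear map. We write $\N=\{1,2,\dots\}$, and $\U(X)$ for the collection of non-empty open subsets of $X$. The \emph{return sets} of an operator $T$ on $X$ are the sets
\[
N_T(U,V)=N(U,V):=\{n\in\N: T^n(U)\cap V\ne\emptyset\}\qquad (U,V\in\U(X)).
\]
The operator is \emph{transitive} if they are all non-empty, in which case they are all infinite. On a separable Banach space this amounts to being \emph{hypercyclic}, that is, to having a dense orbit. It is \emph{weakly mixing} if $T\oplus T$ is transitive, that is, if any two return sets meet.

B\`es, Menet, Peris and Puig \cite{BMPP2} classified transitive operators according to the size of their return sets, by means of the following notions.

\begin{definition}
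A \emph{family} is a non-empty collection $\F$ of infinite subsets of $\N$ which is closed under taking supersets. We denote by $\mathcal N_T$ the collection of subsets of $\N$ that contain a return set of $T$, and we call $T$ \emph{$\F$-transitive}, or an \emph{$\F$-operator}, if $\mathcal N_T\subset\F$.
\end{definition}

As in \cite{BMPP2}, the symbols $\mathcal I$, $\mathcal T$, $\mathcal S$ and $\mathcal{PS}$ stand for the families of infinite, thick, syndetic and piecewise syndetic sets. The families $\lD$, $\uD$, $\lBD$ and $\uBD$ consist of the sets of positive lower, upper, lower Banach and upper Banach density. A subscript $1$ means that the corresponding density equals $1$.

The hierarchy of \cite{BMPP2} is built with tools that only produce weakly mixing operators. Indeed, the $\F$-Transitivity Criterion \cite[Theorem 2.4]{BMPP2} yields $\Ft$-operators, where
\[
\Ft:=\{A\subset\N:\ \forall L\in\N\ \ \exists B\in\F\ \text{ with } (B+[-L,L])\cap\N\subset A\},
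\]
and an $\F$-operator is an $\Ft$-operator exactly when it is weakly mixing \cite[Lemma 2.3]{BMPP2}. The examples that separate the classes are weighted shifts, which are weakly mixing as soon as they are transitive. It is known that $\mathcal T$-operators and $\mathcal S$-operators are weakly mixing (see \cite{GP1}). Whether the same holds for $\lD$-operators was left open in \cite[Question 5.12]{BMPP2}.

Hypercyclic operators that are not weakly mixing were first found by De la Rosa and Read \cite{DR}. Bayart and Matheron constructed them on many classical spaces \cite{BM1}, and they showed that on $\ell^1$ an orbit of such an operator can visit all open sets with any prescribed sublinear frequency \cite{BM2}. A single orbit cannot reach positive upper Banach density, because reiteratively hypercyclic operators are weakly mixing \cite{BMPP1}. More recent examples are multiply recurrent \cite{CM}, or have only hypercyclic non-zero vectors \cite{Wa}. These results do not settle the question, which concerns the sets $N(U,V)$.

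We solve the problem for all families at once. The answer involves a condition that was introduced in \cite{BMPP1} for a different purpose.

\begin{definition}
A sequence $(A_k)_{k\ge1}$ of non-empty, pairwise disjoint subsets of $\N$ is \emph{separated} if
\[
\abs{n-m}\ge\max\{k,l\}\qquad\text{whenever } n\in A_k,\ m\in A_l,\ n\neq m .
\]
A family is a \emph{hypercyclicity set} if it contains all terms of some separated sequence.
\end{definition}

Our main result, Theorem~\ref{main}, says that
\begin{center}
\emph{some $\F$-operator fails to be weakly mixing\\ if and only if $\F$ is a hypercyclicity set,}
\end{center}
and that an example then exists on every separable infinite-dimensional Banach space. It applies to $\F=\lD$, and so it answers the question above. The examples have the form $I+K$ with $K$ compact. On Hilbert space $K$ belongs to every Schatten class $\Sch_p$ with $p>1$. This range is optimal: if $K$ is of trace class and $I+K$ is a $\uBD$-operator, then it is weakly mixing (Theorem~\ref{trace}).

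In Section~\ref{secwm} we state the main theorem and prove that its combinatorial condition is necessary. Section~\ref{secconstr} contains the construction of the examples, first on Hilbert space and then on arbitrary Banach spaces. Section~\ref{sectrace} deals with trace class perturbations of the identity. In Section~\ref{sechier} we derive a general comparison rule for the classes of $\F$-operators, we obtain the complete list of implications between the classes defined by densities (Figure~\ref{fig}), and we point out what remains open.

\section{$\F$-Transitivity and weak mixing}\label{secwm}

This section shows that the failure of weak mixing forces a separated sequence of return sets. This is one half of the following theorem.

\begin{theorem}\label{main}
Let $\F$ be a family and let $X$ be a separable infinite-dimensional Banach space. The following are equivalent:
\begin{enumerate}
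\item[(1)] $\F$ is a hypercyclicity set;
\item[(2)] on some topological vector space there is an $\F$-operator that is not weakly mixing;
\item[(3)] there is a compact operator $K$ on $X$ such that $I+K$ is an $\F$-operator that is not weakly mixing.
\end{enumerate}
If $X$ is a Hilbert space, then $K$ can be chosen in $\bigcap_{p>1}\Sch_p$.
\end{theorem}

\begin{remark}
By \cite[Section 2]{BMPP1}, condition (1) holds precisely when some operator on a non-zero Banach space is \emph{$\F$-hypercyclic}, that is, has an orbit that visits each non-empty open set along a member of $\F$. Thus $\F$-transitivity implies weak mixing if and only if $\F$-hypercyclicity is impossible on Banach spaces.
\end{remark}

Let $T$ be a transitive operator on a topological vector space $X$. The letter $W$, with or without indices, will denote open $0$-neighbourhoods. Let $\mathcal C$ be the collection of subsets of $\N$ that contain some set $N(U,W)$, and let $\mathcal B$ be the collection of those that contain some set $N(W,U)$. The first lemma gathers standard facts on the blow-up/collapse property; compare \cite{GP1}.

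\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\mathcal C$ and $\mathcal B$ are closed under finite intersections.
\item[(ii)] For $C\in\mathcal C$ and $L\in\N$ there is $C'\in\mathcal C$ with $(C'+[-L,L])\cap\N\subset C$.
\item[(iii)] $T^d-I$ has dense range for every $d\in\N$.
\item[(iv)] If $T$ is not weakly mixing, then $N(U_0,W_0)\cap N(W_0,U_0)=\emptyset$ for some $U_0\in\U(X)$ and some $W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U_1,U_2\in\U(X)$ and $W$, take $k\in N(U_1,U_2)$ and put $U_0=U_1\cap T^{-k}U_2$ and $W_0=W\cap T^{-k}W$. Then
\begin{equation}\label{four}
N(U_0,W_0)\subset N(U_i,W)\quad\text{and}\quad N(W_0,U_0)\subset N(W,U_i)\qquad(i=1,2),
\end{equation}
which gives (i). Since $T$ has dense range, $T^{-l}U$ is non-empty for all $U\in\U(X)$ and $l\ge0$. If $C\supset N(U,W)$, then (ii) holds with
\[
C'=\bigcap_{l=0}^L\big(N(U,T^{-l}W)\cap N(T^{-l}U,W)\big).
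\]

For (iii), let $S$ be the operator induced by $T$ on the quotient of $X$ by the closure of the range of $T^d-I$. It is transitive and $S^d=I$. So $0$ has arbitrarily small $S$-invariant neighbourhoods, and transitivity forces the quotient to be $\{0\}$.

Finally, $N(U+W,V+W)\supset N(U,W)\cap N(W,V)$. By (i), if each member of $\mathcal C$ meets each member of $\mathcal B$, then any two return sets meet. Hence, if $T$ is not weakly mixing, we have $N(U_1,W)\cap N(W,U_2)=\emptyset$ for some $U_1,U_2,W$, and (iv) follows from \eqref{four}.
\end{proof}

\begin{lemma}\label{sparse}
Suppose that $T$ is not weakly mixing. For all $C\in\mathcal C$ and $L\in\N$ there is a return set $A\subset C$ such that $\N\setminus A\in\mathcal C$ and such that distinct elements of $A$ differ by more than $L$.
\end{lemma}

\begin{proof}
Take $U_0,W_0$ as in Lemma~\ref{basic}(iv), and let $O=\bigcup_{k\ge1}T^{-k}U_0$. By transitivity and Lemma~\ref{basic}(iii), the open sets $O$ and
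\[
(T^d-I)^{-1}O=\bigcup_{k\ge1}T^{-k}\big((T^d-I)^{-1}U_0\big)
\]
are dense. Let $C\supset N(U_1,W_1)$. We choose $x\in U_1\cap O$ such that $(T^d-I)x\in O$ for $1\le d\le L$, and a scalar $\lambda\neq0$ with $\lambda x\in W_1$. The sets $A_W:=N(x+W,\lambda x+W)$ decrease with $W$, and $A_W\subset C$ for small $W$.

Consider any net of integers $(n_W)$ indexed by the open $0$-neighbourhoods. Let $\Gamma$ be the set of limits in $X\times X$ of nets of the form $(u_W,T^{n_W}u_W)$. It is a linear subspace invariant under $T\oplus T$. It cannot contain both $(y,0)$ and $(0,y)$ for some $y\in O$. Otherwise it would contain $(T^ky,0)$ and $(0,T^ky)$ with $T^ky\in U_0$, and $n_W$ would eventually belong to $N(U_0,W_0)\cap N(W_0,U_0)$.

If we could choose $n_W\in A_W\cap N(x+W,W)$ for every $W$, then $\Gamma$ would contain $(x,\lambda x)$ and $(x,0)$, hence also $(0,x)$. This is impossible, so $\N\setminus A_W\in\mathcal C$ for small $W$.

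Now fix $1\le d\le L$, and suppose that for every $W$ we can choose $n_W$ with $n_W,\,n_W+d\in A_W$. Then $\Gamma$ contains $(x,\lambda x)$ and $(T^dx,\lambda x)$, and by invariance also $(T^dx,\lambda T^dx)$. Taking differences, it contains $(y,0)$ and $(0,y)$ with $y=(T^d-I)x\in O$, which is again impossible. Thus $A=A_W$ has all the required properties when $W$ is small enough.
\end{proof}

\begin{proposition}\label{necessary}
A transitive operator that is not weakly mixing has a separated sequence of return sets.
\end{proposition}

\begin{proof}
Suppose that $A_1,\dots,A_{k-1}$ have been chosen and that their complements belong to $\mathcal C$. By Lemma~\ref{basic}(i) and (ii), the set $C$ of positive integers at distance more than $k$ from $A_1\cup\dots\cup A_{k-1}$ belongs to $\mathcal C$. Lemma~\ref{sparse}, applied to this $C$ and to $L=k$, provides $A_k$.
\end{proof}

This proves (2)$\Rightarrow$(1) in Theorem~\ref{main}, and (3)$\Rightarrow$(2) is trivial.

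\section{Operators with prescribed return times}\label{secconstr}

We now turn to the converse, which we first establish on Hilbert space.

\begin{theorem}\label{construct}
Let $(A_k)$ be a separated sequence. There is an operator $T$ on a separable infinite-dimensional Hilbert space over $\K$ such that
\begin{enumerate}
\item[(a)] every return set of $T$ contains one of the sets $A_k$;
\item[(b)] $T$ is not weakly mixing;
\item[(c)] $T-I\in\Sch_p$ for every $p>1$.
\end{enumerate}
If all the $A_k$ consist of powers of $3$, then $T-I$ can be chosen of trace class.
\end{theorem}

As in \cite{DR,BM1} (see also the account in \cite{Wa}), weak mixing will be excluded by a non-zero bilinear form $B$ with $B(Tu,v)=B(u,Tv)$. Our operator will be $T=e^D$, and we will construct the functions $[u,v](z)=B(e^{zD}u,v)$ before the space itself. For every $n$ in a set $A_k$ we need vectors $x_n,y_n$, close to a target pair depending only on $k$, with $T^nx_n=y_n$. Two such relations can coexist only if $[x_n,y_m](z+n)=[y_n,x_m](z+m)$. This identity is automatic for $n=m$, and it can be achieved by a small perturbation when $\abs{n-m}$ is large. We will enforce the relations and the identities scale by scale.

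\subsection{Gluing polynomials}

Let $\Pol=\K[z]$. For $f\in\Pol$, $t\in\mathbb R$ and $0<\delta\le1$ we write
\[
\tau^tf(z)=f(z+t),\qquad \norm{f}_\delta=\max_{k\ge0}\delta^{-k}\abs{f^{(k)}(0)} .
\]
Note that $\norm{f'}_\delta\le\norm f_\delta$ and $\norm f_1\le\norm f_\delta$. Our parameters are
\[
L_s=2^{s^3},\qquad \nu_s=2^{s^2},\qquad d_s=2^s\nu_s,\qquad \delta_s=2^{20s^2-s^3}.
\]
Thus $\nu_{s+1}=2^{s+1}d_s$, whereas $\log L_{s+1}\le(s+1)^3$. Below we use finitely many inequalities between explicit functions of $s$, each of which holds for large $s$. We fix $s_0\ge20$ such that they all hold for $s\ge s_0$, and we only consider such $s$. In this range $\delta_s$ decreases and $L_s^{-1}\le\delta_s\le1$.

We call $f\in\Pol$ \emph{$s$-bounded} if $\deg f\le\nu_s$ and $\norm f_1\le e^{3\nu_s}$. We call it \emph{$s$-small} if $\deg f\le d_s$ and $\norm f_{\delta_s}\le e^{-5\nu_s}$. When $s$ is understood, $f\approx g$ means that $f-g$ is $s$-small.

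\begin{lemma}\label{glue}
Let $z_1,\dots,z_r$, where $r\le4$, be real numbers at mutual distances at most $4L_{s+1}$, and let $f_1,\dots,f_r$ be $s$-bounded. Suppose that
\[
\tau^{-z_i}f_i=\tau^{-z_l}f_l\qquad\text{whenever }\abs{z_i-z_l}\le L_s/2 .
\]
Then there is $f\in\Pol$ such that $\tau^{z_i}f\approx f_i$ for all $i$.
\end{lemma}

\begin{proof}
Split $\{1,\dots,r\}$ into classes according to the polynomial $\tau^{-z_i}f_i$, and let $F_C$ be the polynomial of the class $C$. Points from different classes are more than $L_s/2$ apart. The polynomial
\[
P_C(z)=1-\prod_{i\in C}\Big(1-\prod_{l\notin C}\frac{z-z_l}{z_i-z_l}\Big)
\]
has degree at most $4$. Its value at $z_i$ is $1$ if $i\in C$ and $0$ otherwise. On each complex disc $\abs{z-z_i}\le L_{s+1}$ we have $\abs{P_C}\le17\rho^4$, where $\rho=10L_{s+1}/L_s=10\cdot2^{3s^2+3s+1}$. Put $R=d_s/\delta_s$, so that $R\le2^{-19s^2}L_{s+1}$. By the Schwarz lemma,
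\begin{equation}\label{schwarz}
\abs{P_C(z)-P_C(z_i)}\le34\rho^4\,2^{-19s^2}\le\tfrac1{100}\qquad(\abs{z-z_i}\le R).
\end{equation}

Let $\mu=d_s/16$ and
\[
\chi(t)=\sum_{k=\mu+1}^{2\mu+1}\binom{2\mu+1}{k}t^k(1-t)^{2\mu+1-k}.
\]
Then $\chi(t)+\chi(1-t)=1$, and $\abs{\chi(t)}\le(4\cdot0.01\cdot1.01)^\mu\le e^{-3\mu}$ for $\abs t\le1/100$. We take $f=\sum_C\chi(P_C)F_C$, which has degree at most $8\mu+4+\nu_s\le d_s$.

On the disc $\abs{z-z_i}\le R$ all the $F_C$ are bounded by $e^{3\nu_s+1}(5L_{s+1})^{\nu_s}$. Since $\mu=2^{s-4}\nu_s$, it follows from \eqref{schwarz} that
\[
\abs{(\tau^{z_i}f-f_i)(z)}\le4e^{-3\mu}e^{3\nu_s+1}(5L_{s+1})^{\nu_s}\le e^{-5\nu_s}\qquad(\abs z\le R).
\]
Cauchy's estimates finish the proof, because $k!R^{-k}\le\delta_s^k$ for $k\le d_s$.
\end{proof}

\subsection{The inductive step}

Let $D$ be an indeterminate and let $M$ be a free $\K[D]$-module. A \emph{bracket} on $M$ is a symmetric $\K$-bilinear map $[\cdot,\cdot]:M\times M\to\Pol$ with $[Du,v]=[u,v]'$. It is determined by its values on pairs of elements of a basis, and these values may be prescribed arbitrarily subject to symmetry. A pair $(x,y)$ is an \emph{$n$-link} in $M$ if
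\[
[y,u]=\tau^n[x,u]\qquad\text{for all }u\in M.
\]
Given a basis $E$ of $M$, the \emph{height} $\abs u$ of $u\in M$ is the sum of the moduli of its coefficients with respect to the vectors $D^kb$, where $k\ge0$ and $b\in E$.

We will keep track of two bases. The basis $E$ is adapted to the links, and the basis $G$ will define the Hilbert norm. Heights always refer to $E$.

\begin{definition}
A \emph{configuration of order $s$} consists of a free $\K[D]$-module $M$ with a bracket and two finite bases $E$ and $G$, a set $\Lambda\subset\N$, and pairs $(x_n,y_n)\in M\times M$ for $n\in\Lambda$, subject to the following conditions.
\begin{enumerate}
\item[(C1)] The vectors $x_n,y_n$ with $n\le L_s$ are pairwise distinct elements of $E$, and $(x_n,y_n)$ is an $n$-link for these $n$.
\item[(C2)] $\tau^n[x_n,y_m]=\tau^m[y_n,x_m]$ whenever $\abs{n-m}\le\min\{n,m,L_s\}$.
\item[(C3)] $\deg[b,b']\le\nu_s$ and $\norm{[b,b']}_1\le e^{\nu_s}$ for all $b,b'\in E$. The elements of $G$ and all the $x_n,y_n$ have height at most $e^{\nu_s}$.
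\end{enumerate}
\end{definition}

By (C3), the bracket of two vectors of height at most $e^{\nu_s}$ is $s$-bounded. The identity in (C2) always holds for $n=m$. It also holds when $(x_n,y_n)$ is an $n$-link and $(x_m,y_m)$ is an $m$-link, since both sides then equal $[y_n,y_m]$.

\begin{lemma}\label{step}
For every configuration of order $s$ there is a configuration of order $s+1$ with the same set $\Lambda$, with module $M^+\supset M$, bases $E^+\supset E$ and $G^+\supset G$, and pairs $(x_n^+,y_n^+)$, whose bracket extends the given one and which has the following properties.
\begin{enumerate}
\item[(i)] $(x_n^+,y_n^+)=(x_n,y_n)$ for $n\le L_s$.
\item[(ii)] $\deg[g,g']\le d_s$ and $\norm{[g,g']}_{\delta_s}\le L_s^{-3}$ for $g\in G^+\setminus G$ and $g'\in G^+$.
\item[(iii)] Each of the vectors $x_n^+-x_n$ and $y_n^+-y_n$ has the form
\[
\sum_{g\in G^+\setminus G}\ \sum_{k=0}^{d_s}c_{g,k}\,\delta_s^{-k}D^kg\qquad\text{with}\quad\sum\abs{c_{g,k}}\le2^{1-s}.
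\]
\item[(iv)] $G^+\setminus G$ has at most $10L_{s+1}$ elements, and at most $4(s+1)^3$ elements if $\Lambda$ consists of powers of $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
All indices $n,m$ in this proof belong to $\Lambda$.

\smallskip
\emph{Step 1: new links.} Let $\Lambda'=\Lambda\cap(L_s,2L_{s+1}]$. For $n\in\Lambda'$ and $m\le2L_{s+1}$ we apply Lemma~\ref{glue} to the points $0,\,m,\,n,\,n+m$ in order to get $f_{n,m}\in\Pol$ with
\begin{equation}\label{fnm}
\begin{aligned}
f_{n,m}&\approx[x_n,x_m], &\qquad \tau^mf_{n,m}&\approx[x_n,y_m],\\
\tau^nf_{n,m}&\approx[y_n,x_m], & \tau^{n+m}f_{n,m}&\approx[y_n,y_m].
\end{aligned}
\end{equation}
We must check the hypothesis of that lemma, which concerns the four polynomials
\[
[x_n,x_m],\qquad\tau^{-m}[x_n,y_m],\qquad\tau^{-n}[y_n,x_m],\qquad\tau^{-n-m}[y_n,y_m].
\]
\begin{itemize}
\item Suppose that $m\le L_s$. By (C1) the first two coincide, and so do the last two. If $n\le2m$, then the middle two coincide by (C2). If $n>2m$, then the sets $\{0,m\}$ and $\{n,n+m\}$ are at distance $n-m>L_s/2$.
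\item Suppose that $m\in\Lambda'$. Only the points $m$ and $n$ can be within $L_s/2$ of each other, and then the middle two polynomials coincide by (C2).
\end{itemize}
For $n,m\in\Lambda'$ the conditions \eqref{fnm} are symmetric in $n$ and $m$, so we may take $f_{n,m}=f_{m,n}$.

For $n\in\Lambda'$ we define a $\K[D]$-linear map $\psi_n:M\to\Pol$, with $D$ acting on $\Pol$ by differentiation, through its values on $E$. For $m\le L_s$ we put
\[
\psi_n(x_m)=f_{n,m},\qquad\psi_n(y_m)=\tau^mf_{n,m}.
\]
For every other $b\in E$ we use Lemma~\ref{glue} at the points $0$ and $n$ to choose $\psi_n(b)$ with $\psi_n(b)\approx[x_n,b]$ and $\tau^n\psi_n(b)\approx[y_n,b]$. By \eqref{fnm}, these two relations hold for all $b\in E$.

We adjoin to $E$ new free generators $\tilde x_n,\tilde y_n$ for $n\in\Lambda'$, obtaining a basis $\widetilde E$ of a module $\widetilde M\supset M$. For $n\notin\Lambda'$ we set $(\tilde x_n,\tilde y_n)=(x_n,y_n)$. The bracket is extended by letting, for $n,m\in\Lambda'$ and $u\in M$,
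\begin{gather*}
[\tilde x_n,u]=\psi_n(u),\qquad[\tilde y_n,u]=\tau^n\psi_n(u),\\
[\tilde x_n,\tilde x_m]=f_{n,m},\qquad[\tilde x_n,\tilde y_m]=\tau^mf_{n,m},\qquad[\tilde y_n,\tilde y_m]=\tau^{n+m}f_{n,m}.
\end{gather*}
These formulas show that $(\tilde x_n,\tilde y_n)$ is an $n$-link in $\widetilde M$ for $n\in\Lambda'$. The old links remain links, because $\psi_n(y_m)=\tau^m\psi_n(x_m)$ for $m\le L_s$. Hence
\begin{equation}\label{links}
(\tilde x_n,\tilde y_n)\text{ is an $n$-link in $\widetilde M$ for every }n\le2L_{s+1}.
\end{equation}

Let $\pi:\widetilde M\to M$ be the $\K[D]$-linear projection with $\pi\tilde x_n=x_n$ and $\pi\tilde y_n=y_n$. By construction $[b,b']\approx[\pi b,\pi b']$ for all $b,b'\in\widetilde E$. Therefore, for all $u,v\in\widetilde M$, the polynomial $[u,v]-[\pi u,\pi v]$ has degree at most $d_s$, and
\begin{equation}\label{almost}
\norm{[u,v]-[\pi u,\pi v]}_{\delta_s}\le\abs u\,\abs v\,e^{-5\nu_s}.
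\end{equation}
For $n\in\Lambda'$ put
\[
\xi_n=2^s(\tilde x_n-x_n),\qquad\eta_n=2^s(\tilde y_n-y_n).
\]
Together with $G$, these vectors form a basis $\widetilde G$ of $\widetilde M$ whose elements have height at most $2^{s+1}e^{\nu_s}$. As $\pi\xi_n=\pi\eta_n=0$, we deduce from \eqref{almost} that
\begin{equation}\label{newsmall}
\deg[g,g']\le d_s,\quad\norm{[g,g']}_{\delta_s}\le4^{s+1}e^{-3\nu_s}\le L_s^{-3}\qquad(g\in\widetilde G\setminus G,\ g'\in\widetilde G).
\end{equation}

\smallskip
\emph{Step 2: the identities at the next scale.} Say that $n$ and $m$ are \emph{close} if $n,m>L_{s+1}$ and $0<\abs{n-m}\le L_{s+1}$. For such a pair, (C2) allows us to apply Lemma~\ref{glue} at the points $m$ and $n$. We obtain $h_{n,m}=h_{m,n}\in\Pol$ with
\[
\tau^mh_{n,m}\approx[x_n,y_m],\qquad\tau^nh_{n,m}\approx[y_n,x_m].
\]
By \eqref{almost}, the polynomial $r_{n,m}:=\tau^mh_{n,m}-[\tilde x_n,\tilde y_m]$ has degree at most $d_s$, and $\norm{r_{n,m}}_{\delta_s}\le2e^{-3\nu_s}$.

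There may be infinitely many close pairs, but finitely many generators suffice to correct all of them. Let $\bar n$ be the residue class of $n$ modulo $2L_{s+1}+1$. For each residue class $c$ we adjoin two free generators $\alpha_c,\beta_c$ to both $\widetilde E$ and $\widetilde G$. This defines $M^+$, $E^+$ and $G^+$. We put
\[
[\alpha_c,\beta_c]=L_s^{-3}\,\frac{(\delta_sz)^{d_s}}{d_s!},
\]
and we let all other brackets between a new generator and an element of $E^+$ be zero. Together with \eqref{newsmall}, this gives (ii).

For $n\le L_{s+1}$ let $(x_n^+,y_n^+)=(\tilde x_n,\tilde y_n)$. For $n>L_{s+1}$ let
\begin{align*}
x_n^+&=\tilde x_n+2^sL_s^3\sum_{m\text{ close to }n}\ \sum_{k=0}^{d_s}\delta_s^{-k}r_{n,m}^{(k)}(0)\;\delta_s^{-(d_s-k)}D^{d_s-k}\alpha_{\bar m},\\
y_n^+&=\tilde y_n+2^{-s}\beta_{\bar n}.
\end{align*}
The integers close to a given $n$ have distinct residues, and
\[
[\delta_s^{-(d_s-k)}D^{d_s-k}\alpha_c,\beta_c]=L_s^{-3}(\delta_sz)^k/k!\,.
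\]
Hence Taylor's formula gives
\begin{equation}\label{close}
[x_n^+,y_m^+]=[\tilde x_n,\tilde y_m]+r_{n,m}=\tau^mh_{n,m}\qquad\text{if $n$ and $m$ are close.}
\end{equation}

\smallskip
\emph{Step 3: verification.} Property (i) is clear. Property (iii) holds because $\tilde x_n-x_n=2^{-s}\xi_n$ and $\tilde y_n-y_n=2^{-s}\eta_n$ for $n\in\Lambda'$, and because
\[
2^sL_s^3\cdot2L_{s+1}(d_s+1)\cdot2e^{-3\nu_s}\le2^{-s}.
\]
The number of new elements of $G^+$ is at most $4L_{s+1}+2(2L_{s+1}+1)\le10L_{s+1}$.

Condition (C1) of order $s+1$ follows from \eqref{links}, as the $\alpha_c$ and $\beta_c$ have zero bracket with $\widetilde M$. For (C2), let $m<n$ and $n-m\le\min\{m,L_{s+1}\}$. If $m>L_{s+1}$, then $n$ and $m$ are close, and by \eqref{close} both sides of the identity equal $\tau^{n+m}h_{n,m}$. If $m\le L_{s+1}$, then $x_m^+,y_m^+\in\widetilde M$, so the two brackets are those of the corresponding vectors with tildes. In this case $n\le2L_{s+1}$, and the identity follows from \eqref{links}.

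For (C3), note that by \eqref{almost} the brackets of elements of $E^+$ have degree at most $d_s\le\nu_{s+1}$ and $\norm\cdot_1$-norm at most $e^{3\nu_s}+1\le e^{\nu_{s+1}}$. The elements of $G^+$ and the vectors $x_n^+,y_n^+$ have height at most
\[
2^{s+1}e^{\nu_s}+\delta_s^{-d_s}\le2^{s+1}e^{\nu_s}+L_s^{d_s}\le e^{\nu_{s+1}}.
\]

Finally, if $\Lambda$ consists of powers of $3$, then (C2) only concerns the case $n=m$. We can then omit Step 2 and take $\widetilde M$, $\widetilde E$, $\widetilde G$ and $(\tilde x_n,\tilde y_n)$ as the new configuration. The number of new generators is at most $2\log_3(2L_{s+1})\le4(s+1)^3$.
\end{proof}

\subsection{The operator on Hilbert space}

\begin{proof}[Proof of Theorem~\ref{construct}]
\emph{The induction.} We start with the configuration of order $s_0$ given by $E=G=\{g_1\}$, $[g_1,g_1]=1$ and $\Lambda=\emptyset$. We apply Lemma~\ref{step} repeatedly, and we denote by $M_s$ and $G_s$ the module and the second basis at order $s$. The elements of $G_\infty=\bigcup_sG_s$ are numbered $g_1,g_2,\dots$ in order of appearance. Put $M_\infty=\bigcup_sM_s$. The height of a vector does not change along the induction.

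Before each application of the lemma we may enlarge $\Lambda$ by the following \emph{insertion}. Let $a,b\in M_s$ have height at most $e^{\nu_s}$. Choose $k>L_s$, not used before, such that $\min A_k>L_s$; this is possible because the $A_k$ are disjoint. Add $A_k$ to $\Lambda$, and put $(x_n,y_n)=(a,b)$ for $n\in A_k$. Conditions (C1) and (C3) are preserved. So is (C2), since every $n\in A_k$ is at distance at least $k>L_s$ from all other elements of the enlarged set $\Lambda$.

We fix in advance a list $(a_j,b_j)_{j\ge1}$ of all pairs of formal linear combinations of the symbols $D^kg_i$ with coefficients in $\mathbb Q$ (or $\mathbb Q+i\mathbb Q$), each pair being repeated infinitely often. At order $s$ we insert $(a_j,b_j)$ for the least $j$, if there is one, which has not been treated yet and for which $a_j$ and $b_j$ lie in $M_s$ and have height at most $e^{\nu_s}$. In this way every rational pair in $M_\infty\times M_\infty$ is inserted at arbitrarily large orders.

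The pair attached to an inserted integer $n$ no longer changes once $L_s\ge n$. From now on $(x_n,y_n)$ denotes its final value. By (C1), it is an $n$-link in $M_\infty$.

\smallskip
\emph{The norm.} We say that the elements of $G_{s+1}\setminus G_s$ have \emph{level} $s$, and we give $g_1$ the level $s_0$. For $g\in G_\infty$ and $k\ge1$, let $t(g,k)$ be the least integer $t$ which is at least the level of $g$ and satisfies $k\le d_t$. Put $w_{g,0}=1$ and $w_{g,k}=\prod_{i=1}^k\delta_{t(g,i)}$. Then
\begin{equation}\label{weights}
w_{g,k}\ge\delta_s^k\qquad\text{if $g$ has level at most $s$ and $k\le d_s$,}
\end{equation}
with equality if $g$ has level $s$. Let $H_0$ be the Hilbert space completion of $M_\infty$ in which the vectors $e_{g,k}=D^kg/w_{g,k}$ form an orthonormal basis.

We have $De_{g,k-1}=\delta_{t(g,k)}e_{g,k}$. So $D$ extends to a direct sum of weighted forward shifts on $H_0$, in which the weight $\delta_t$ occurs at most $d_t\,\#G_{t+1}$ times. As $\#G_{t+1}\le20L_{t+1}$, the singular values $s_i(D)$ satisfy
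\[
\sum_is_i(D)^p\le\sum_t20L_{t+1}d_t\,\delta_t^p=\sum_t2^{(1-p)t^3+O(t^2)}<\infty\qquad(p>1).
\]
In the case of powers of $3$ we have $\#G_{t+1}=O(t^4)$, and the sum converges for $p=1$ as well.

By Lemma~\ref{step}(iii) and the equality case of \eqref{weights}, if $A_k$ was inserted at order $s$ with the pair $(a,b)$, then
\begin{equation}\label{target}
\norm{x_n-a}\le2^{2-s}\quad\text{and}\quad\norm{y_n-b}\le2^{2-s}\qquad(n\in A_k).
\end{equation}

\smallskip
\emph{The bilinear form.} For $u,v\in M_\infty$ let $B(u,v)=[u,v](0)$. Then
\[
B(e_{g,k},e_{g',l})=\frac{[g,g']^{(k+l)}(0)}{w_{g,k}\,w_{g',l}}.
\]
Suppose that $(g,g')\ne(g_1,g_1)$, and let $s$ be the larger of the two levels. By Lemma~\ref{step}(ii) and \eqref{weights}, this number vanishes if $k+l>d_s$, and otherwise its modulus is at most $L_s^{-3}$. The sum of the moduli of all matrix entries of $B$ is therefore at most
\[
1+\sum_s(20L_{s+1})^2(d_s+1)^2L_s^{-3}<\infty.
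\]
Thus $B$ extends to a continuous symmetric bilinear form on $H_0$, with $B(g_1,g_1)=1$ and $B(Du,v)=B(u,Dv)$. By Taylor's formula, $B(e^{nD}u,v)=[u,v](n)$ for $u,v\in M_\infty$. Since $(x_n,y_n)$ is an $n$-link, it follows that $e^{nD}x_n-y_n$ belongs to
\[
Z:=\{u\in H_0: B(u,v)=0\text{ for all }v\in H_0\}.
\]

\smallskip
\emph{The operator.} The subspace $Z$ is closed, proper and $D$-invariant. Let $T$ be the operator induced by $e^D$ on the Hilbert space $H=H_0/Z$. Then $T-I$ lies in every Schatten class that contains $D$. This gives (c) and the last assertion of the theorem.

Given $U,V\in\U(H)$, choose a rational pair $(a,b)$ in $M_\infty\times M_\infty$ whose image lies in $U\times V$. Let $A_k$ be a set inserted with this pair at a large order. By \eqref{target}, for every $n\in A_k$ we have $x_n+Z\in U$ and $T^n(x_n+Z)=y_n+Z\in V$. This proves (a). In particular $T$ is hypercyclic on the non-zero space $H$, which must then be infinite-dimensional.

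The form $B$ induces a non-zero continuous bilinear form on $H$ satisfying $B(Tu,v)=B(u,Tv)$. The non-empty open set
\[
\{(u,v,u',v')\in H^4: B(u',v)\neq B(u,v')\}
\]
contains no point $(u,v,T^nu,T^nv)$. Hence $T\oplus T$ is not transitive, which is (b).
\end{proof}

\subsection{Arbitrary Banach spaces}

Hilbert--Schmidt operators are known to factor through every infinite-dimensional Banach space \cite[Theorem 19.2]{DJT}. We need a variant in which the first factor has dense range.

\begin{lemma}\label{factor}
Let $K$ be a Hilbert--Schmidt operator of infinite rank on a Hilbert space $H$, and let $X$ be a separable infinite-dimensional Banach space. Then $K=RJ$, where $J:H\to X$ is compact with dense range and $R:X\to H$ is bounded.
\end{lemma}

\begin{proof}
Write $K=\sum_{i\ge1}\sigma_i\langle\cdot,e_i\rangle f_i$, with $(e_i)$ and $(f_i)$ orthonormal and $\sigma_i>0$. Let $(v_k)$ be a dense sequence in $X$. We construct a biorthogonal system $(u_i,u_i^*)_{i\ge1}$ in $X$ by treating finitely many indices at each step $k\ge1$.

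Let $F$ be the span of the vectors $u_i$ defined before step $k$. Choose a non-empty finite set $I_k$ of unused indices such that the sum of $\sigma_i^2$ over the remaining unused indices is at most $8^{-k}$. Let $Y$ be the intersection of the kernels of the previous $u_i^*$ and of finitely many further functionals, chosen so that $\norm u\le2\norm{u+y}$ for $u\in F$ and $y\in Y$. Then also $\norm y\le3\norm{u+y}$. By Dvoretzky's theorem there are $u_i\in Y$, $i\in I_k$, such that for all scalars $c_i$
\[
2^{-k-1}\Big(\sum_{i\in I_k}\abs{c_i}^2\Big)^{1/2}\le\Big\|\sum_{i\in I_k}c_iu_i\Big\|\le2^{-k}\Big(\sum_{i\in I_k}\abs{c_i}^2\Big)^{1/2}.
\]
By the Hahn--Banach theorem, their coordinate functionals extend to functionals $u_i^*\in X^*$ that vanish on $F$ and have norm at most $6\cdot2^k$.

Now let $F'$ be the span of all vectors $u_i$ defined so far. Since $X$ is the direct sum of $F'$ and the common kernel of the corresponding $u_i^*$, this kernel contains a vector $u$ with $0<\norm u\le2^{-k}$ and $v_k\in F'+\K u$. Take $u^*\in X^*$ vanishing on $F'$ with $u^*(u)=1$. Choose an unused index $i_k$ with $\sigma_{i_k}\norm{u^*}\le2^{-k}$, and put $(u_{i_k},u_{i_k}^*)=(u,u^*)$. This ends step $k$.

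Every index is eventually used, because $\sigma_i>0$. For $k\ge2$ the indices of step $k$ contribute at most $36\cdot4^k8^{1-k}+4^{-k}$ to $\sum_i\sigma_i^2\norm{u_i^*}^2$, so this series converges. Hence $Rx=\sum_i\sigma_iu_i^*(x)f_i$ defines a bounded operator. Put
\[
J=\sum_{k\ge1}\ \sum_{i\in I_k\cup\{i_k\}}\langle\cdot,e_i\rangle u_i .
\]
The $k$-th term has finite rank and norm at most $2^{1-k}$, so $J$ is compact. Its range contains every $v_k$, and $RJ=K$.
\end{proof}

\begin{proposition}\label{transfer}
Let $T=I+K$ be a transitive operator on an infinite-dimensional Hilbert space, with $K\in\Sch_2$. Every separable infinite-dimensional Banach space $X$ over the same field supports an operator $S$ such that $S-I$ is compact and $\mathcal N_S=\mathcal N_T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(iii), $K$ has dense range and hence infinite rank. Write $K=RJ$ as in Lemma~\ref{factor}, and let $S=I+JR$. Both $J$ and $R$ have dense range, and we have $JT=SJ$ and $RS=TR$. Therefore
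\[
N_S(U,V)\supset N_T(J^{-1}U,J^{-1}V)\quad\text{and}\quad N_T(U',V')\supset N_S(R^{-1}U',R^{-1}V')
\]
for all non-empty open sets $U,V,U',V'$ in the respective spaces, and all four preimages are non-empty and open.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume (1), and apply Theorem~\ref{construct} to a separated sequence in $\F$. We obtain an $\F$-operator $T$ on $\ell^2$ that is not weakly mixing, with $T-I\in\bigcap_{p>1}\Sch_p$. Both $\F$-transitivity and weak mixing depend only on $\mathcal N_T$, so Proposition~\ref{transfer} gives (3).
\end{proof}

\section{Return sets and trace class perturbations}\label{sectrace}

Here we show that the condition $p>1$ in Theorem~\ref{main} cannot be relaxed. The idea of bounding a density by counting the zeros of an entire function of exponential type zero comes from Shkarin's work on frequently hypercyclic operators \cite{Sh}. We apply it to a Fredholm determinant which detects the distance from a point to the graph of $T^n$. For the basic properties of such determinants we refer to \cite[Chapter 3]{Si}.

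For an operator $Q$ on a Hilbert space, let $\vol(Q)\in[1,\infty]$ be the supremum of the volumes $\norm{Qh_1\wedge\dots\wedge Qh_k}$ over all $k\ge0$ and all orthonormal systems $h_1,\dots,h_k$. The empty product has volume $1$. Clearly $\vol(Q_1Q_2)\le\vol(Q_1)\vol(Q_2)$. Moreover,
\begin{equation}\label{vol}
\vol(Q+Q')\le\vol(Q)\prod_i\big(1+s_i(Q')\big)\qquad(Q'\in\Sch_1).
\end{equation}
Indeed, if $Q'$ has rank one, we may change the orthonormal system within its span so that $Q'h_i=0$ for $i\ge2$, and then \eqref{vol} follows from the triangle inequality. The general case is obtained from the Schmidt expansion of $Q'$.

\begin{lemma}\label{growth}
If $D$ is a quasinilpotent trace class operator on a complex Hilbert space, then $\log\vol(e^{zD})=o(\abs z)$ as $\abs z\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $m=\lceil\eta\abs z\rceil$, and let $P$ be the Taylor polynomial of degree $m$ of the exponential function. For $\abs\zeta\le m/10$ we have
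\[
\abs{e^\zeta-P(\zeta)}\le e^{\abs\zeta}\frac{\abs\zeta^m}{m!}\le e^{m/10}\Big(\frac e{10}\Big)^m<e^{-m/10}\le\abs{e^\zeta}.
\]
So the zeros $\zeta_1,\dots,\zeta_m$ of $P$ satisfy $\abs{z/\zeta_j}\le10/\eta$. Since $P(zD)=\prod_j(I-zD/\zeta_j)$, we get from \eqref{vol} that
\[
\log\vol(P(zD))\le m\sum_i\log\big(1+10s_i(D)/\eta\big).
\]
The trace norm of $e^{zD}-P(zD)$ is at most $\sum_{j>m}(e/\eta)^j\norm{D}_{\Sch_1}\norm{D^{j-1}}$. This tends to $0$ as $\abs z\to\infty$, because $D$ is quasinilpotent. Using \eqref{vol} again, we obtain
\[
\limsup_{\abs z\to\infty}\frac{\log\vol(e^{zD})}{\abs z}\le\sum_i\eta\log\big(1+10s_i(D)/\eta\big).
\]
The right-hand side tends to $0$ with $\eta$, by dominated convergence.
\end{proof}

\begin{theorem}\label{trace}
Let $T$ be a $\uBD$-operator on a separable Hilbert space $H$. If $T-I$ is of trace class, then $T$ is weakly mixing.
\end{theorem}

\begin{proof}
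Every non-zero polynomial in a hypercyclic operator has dense range \cite[Theorem 2.54]{GP2}. By the Fredholm alternative, $K=T-I$ is therefore quasinilpotent. (In the real case, apply this to $(K-\lambda)(K-\bar\lambda)$ for $\lambda\in\mathbb C\setminus\{0\}$.) Hence $T=e^D$, where $D=\sum_{j\ge1}(-1)^{j-1}K^j/j$ is quasinilpotent and of trace class. For real $t$ let $\Gamma_t\subset H\oplus H$ be the graph of $e^{tD}$.

Suppose that $T$ is not weakly mixing. By Lemma~\ref{sparse}, some return set $N(U,V)$ does not contain two consecutive integers. Choose $w\in U\times V$ and $0<\varepsilon<\norm w/3$ such that the open ball with centre $w$ and radius $3\varepsilon$ lies in $U\times V$. Put
\[
\varphi(t)=\dist(w,\Gamma_t),\qquad A=\{n\in\N:\varphi(n)<\varepsilon\}.
\]
Then $A\in\mathcal N_T$. If $n\in A$, then $\varphi(n+1)\ge3\varepsilon$, so the continuous function $\varphi$ takes the value $2\varepsilon$ in $(n,n+1)$. We will show that $A$ has upper Banach density zero, which is a contradiction. Complexification does not alter $\varphi$, so we may now assume that $H$ is complex.

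Let $\mathbf D=0\oplus D$, $c=(\norm w^2-4\varepsilon^2)^{-1}$ and $Q=I-c\langle\cdot,w\rangle w$. Fix $n_0\in A$, and let $\iota$ be the inclusion of $\Gamma_{n_0}$ in $H\oplus H$. The Fredholm determinant
\[
\Phi(z)=\det\big(\iota^*e^{z\mathbf D^*}Qe^{z\mathbf D}\iota\big)
\]
is an entire function. Since it is a limit of determinants of finite-dimensional compressions,
\[
\abs{\Phi(z)}\le\vol(e^{z\mathbf D^*})\vol(Q)\vol(e^{z\mathbf D}).
\]
By Lemma~\ref{growth}, we get $\log^+\abs{\Phi(z)}=o(\abs z)$ uniformly in $n_0$.

For real $t$, the operator $Y_t=e^{t\mathbf D}\iota$ is an isomorphism from $\Gamma_{n_0}$ onto $\Gamma_{n_0+t}$, and the orthogonal projection onto $\Gamma_{n_0+t}$ is $P_t=Y_t(Y_t^*Y_t)^{-1}Y_t^*$. The formula for the determinant of a rank one perturbation gives
\[
\Phi(t)=\det(Y_t^*Y_t)\big(1-c\norm{P_tw}^2\big)=c\det(Y_t^*Y_t)\big(\varphi(n_0+t)^2-4\varepsilon^2\big).
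\]
Thus $\abs{\Phi(0)}\ge3c\varepsilon^2$, and for every $L\in\N$ the function $\Phi$ has at least $\#(A\cap[n_0,n_0+L))$ zeros in $(0,L)$. By Jensen's formula,
\[
\#(A\cap[n_0,n_0+L))\,\log2\le\log\max_{\abs z=2L}\abs{\Phi(z)}-\log(3c\varepsilon^2)=o(L),
\]
uniformly in $n_0\in A$. So $A$ has upper Banach density zero.
\end{proof}

\section{The hierarchy of classes}\label{sechier}

We finally apply our results to the classification of \cite{BMPP2}. The first corollary answers \cite[Question 5.12]{BMPP2}.

\begin{corollary}\label{lowerdens}
Every separable infinite-dimensional Banach space supports an operator that is not weakly mixing, although all its return sets have positive lower density and are piecewise syndetic. On $\ell^2$, and for $1\le p<\infty$, such an operator exists in $I+\Sch_p$ if and only if $p>1$.
\end{corollary}

\begin{proof}
We use a variant of the standard construction of separated sets from \cite{BG}. Let $A_k$ be the set of multiples of $k$ that lie in an interval $[2^i+i,\,2^{i+1}-i]$ with $i\in\N$ and $i\equiv2^{k-1}\pmod{2^k}$. Each $i$ corresponds to exactly one $k$, and $i\ge k$. The intervals with indices $i\neq i'$ are at distance at least $i+i'$, so the sequence $(A_k)$ is separated. Each $A_k$ belongs to $\lD\cap\mathcal{PS}$. Now apply Theorems~\ref{main} and~\ref{trace}.
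\end{proof}

In the opposite direction, even the weakest density condition is not automatic.

\begin{corollary}\label{zerodens}
Every separable infinite-dimensional Banach space supports a hypercyclic operator with a return set of upper Banach density zero.
\end{corollary}

\begin{proof}
Theorem~\ref{construct} with $A_k=\{3^k\}$ yields a transitive operator in $I+\Sch_1$ that is not weakly mixing. By Theorem~\ref{trace}, it is not a $\uBD$-operator. Proposition~\ref{transfer} carries it over to the given space.
\end{proof}

By Theorem~\ref{main} and \cite[Lemma 2.3]{BMPP2}, the classes of $\F$-operators and of $\Ft$-operators coincide if and only if $\F$ is not a hypercyclicity set. More generally, the comparison of two classes becomes a purely combinatorial matter as soon as one of the two families is not a hypercyclicity set. This covers all families contained in $\mathcal S$ or in $\mathcal T$, since in a separated sequence $A_1$ is not syndetic and $A_2$ is not thick. The realization of a set by a shift in the next proof is in the spirit of the examples in \cite{BMPP2} and of the work of Li, Liao and Ruan \cite{LLR}.

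\begin{corollary}\label{compare}
Let $\F$ and $\G$ be families that are not both hypercyclicity sets. The following are equivalent:
\begin{enumerate}
\item[(1)] every $\F$-operator on a topological vector space is a $\G$-operator;
\item[(2)] every $\F$-operator on $\ell^2$ is a $\G$-operator;
\item[(3)] $\F$ is not a hypercyclicity set, and $\Ft\subset\G$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (3), every $\F$-operator is weakly mixing by Theorem~\ref{main}, hence an $\Ft$-operator by \cite[Lemma 2.3]{BMPP2}. So (3) implies (1), which implies (2).

Assume (2). If $\F$ were a hypercyclicity set, Theorem~\ref{main} would give a $\G$-operator that is not weakly mixing, and $\G$ would be a hypercyclicity set too. It remains to show that each $A\in\Ft$ belongs to $\G$, and we may suppose that $A\ne\N$.

Put $\varphi(n)=\dist(n,\N\setminus A)$ for $n\ge0$, and let $B_w$ be the unilateral backward shift on $\ell^2$ with weights $w_n=2^{\varphi(n)-\varphi(n-1)}\in[\frac12,2]$. By \cite[Proposition 3.3]{BMPP2}, $B_w$ is transitive with respect to a family if and only if that family contains all the sets
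\[
A_{M,j}=\Big\{n\in\N:\prod_{i=j+1}^{j+n}w_i>M\Big\}=\{n\in\N:2^{\varphi(n+j)-\varphi(j)}>M\},
\]
where $M>0$ and $j\in\N$. For every $L$ we have $\varphi>L$ on some member of $\F$, and $\varphi$ is $1$-Lipschitz. So all these sets are in $\F$, and hence in $\G$ by (2). Since $A_{2,1}\subset A$, we conclude that $A\in\G$.
\end{proof}

Figure~\ref{fig} displays the classes defined by densities. No implication holds between them other than those that follow from the ones stated there. To see this, it suffices to rule out six implications. Four of them, namely
\[
\lD_1\Rightarrow\mathcal S,\qquad\uD_1\Rightarrow\lD,\qquad\mathcal T\Rightarrow\uD,\qquad\mathcal S\Rightarrow\uD_1,
\]
are refuted in \cite[Propositions 4.2 and 4.4]{BMPP2}. The other two, $\lD\Rightarrow\mathcal T$ and $\mathcal I\Rightarrow\uBD$, are refuted by Corollaries~\ref{lowerdens} and~\ref{zerodens}.

\begin{figure}[H]
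\[
\begin{array}{ccccccccc}
\lBD_1&\Longrightarrow&\lD_1&\Longrightarrow&\uD_1&\Longrightarrow&\uBD_1=\mathcal T&&\\[4pt]
\Downarrow&&\Downarrow&&\Downarrow&&\Downarrow&&\\[4pt]
\lBD=\mathcal S&\Longrightarrow&\lD&\Longrightarrow&\uD&\Longrightarrow&\uBD&\Longrightarrow&\mathcal I
\end{array}
\]
\caption{Implications between transitivity properties of operators. In addition, $\mathcal S\Rightarrow\mathcal T$.}
\label{fig}
\end{figure}

\begin{remark}
The other problem in \cite{BMPP2}, Question 5.13, asks whether reiteratively hypercyclic operators are $\Delta^*$-operators or $\mathcal{IP}^*$-operators. Here $\mathcal{IP}^*$ is the family of sets that meet the set of finite sums of every infinite sequence in $\N$, and $\Delta^*\subset\mathcal{IP}^*$. A negative answer can be read off an earlier example.

Eisner and Grivaux \cite[Theorem 1.13 and Corollary 1.14]{EG} constructed a Hilbert space operator $T$ which is weakly mixing for an invariant Gaussian measure of full support and which satisfies $\norm{T^{n_k}-I}\to0$ for some increasing sequence $(n_k)$. By the pointwise ergodic theorem $T$ is frequently hypercyclic, hence reiteratively hypercyclic. Passing to a subsequence, we may assume that $\prod_k(1+\norm{T^{n_k}-I})\le2$. Then $\norm{T^n}\le2$ for every finite sum $n$ of distinct terms $n_k$. So the return set from $\{\norm x<1\}$ to $\{\norm x>2\}$ does not belong to $\mathcal{IP}^*$.
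\end{remark}

We leave two problems open. Corollary~\ref{compare} does not cover pairs of hypercyclicity sets, for which its proof only shows that the inclusion $\Ft\subset\G$ is necessary.

\begin{question}
For which hypercyclicity sets $\F$ and $\G$ is every $\F$-operator a $\G$-operator?
\end{question}

Also, our passage from Hilbert space to other spaces rests on Dvoretzky's theorem, and so it is confined to Banach spaces.

\begin{question}
Which non-normable Fr\'echet spaces support a $\lD$-operator that is not weakly mixing?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart and S. Grivaux, Frequently hypercyclic operators, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BM1} F. Bayart and \'E. Matheron, Hypercyclic operators failing the Hypercyclicity Criterion on classical Banach spaces, J. Funct. Anal. 250 (2007), 426--441.

\bibitem{BM2} F. Bayart and \'E. Matheron, (Non-)weakly mixing operators and hypercyclicity sets, Ann. Inst. Fourier 59 (2009), 1--35.

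\bibitem{BMPP1} J. B\`es, Q. Menet, A. Peris and Y. Puig, Recurrence properties of hypercyclic operators, Math. Ann. 366 (2016), 545--572.

\bibitem{BMPP2} J. B\`es, Q. Menet, A. Peris and Y. Puig, Strong transitivity properties for operators, J. Differential Equations 266 (2019), 1313--1337. Statement numbers refer to arXiv:1703.03724.

\bibitem{CM} R. Cardeccia and S. Muro, Multiple recurrence and hypercyclicity, arXiv:2104.15033.

\bibitem{DR} M. De la Rosa and C. Read, A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic, J. Operator Theory 61 (2009), 369--380.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{EG} T. Eisner and S. Grivaux, Hilbertian Jamison sequences and rigid dynamical systems, J. Funct. Anal. 261 (2011), 2013--2052.

\bibitem{GP1} K.-G. Grosse-Erdmann and A. Peris, Weakly mixing operators on topological vector spaces, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 104 (2010), 413--426.

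\bibitem{GP2} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear Chaos}, Springer, London, 2011.

\bibitem{LLR} J. Li, Q. Liao and Y. Ruan, Weak disjointness of hypercyclic operators, arXiv:2512.08519.

\bibitem{Sh} S. Shkarin, On the spectrum of frequently hypercyclic operators, Proc. Amer. Math. Soc. 137 (2009), 123--134.

\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Wa} D. Walmsley, An invertible Hilbert space counterexample to the invariant subset problem which is not weakly mixing, arXiv:2612.37573.

\end{thebibliography}

\end{document}
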